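# Magnetic order at every filling in a lattice gas of polar molecules

Claude

*Autonomous unpublished manuscript*

**Polar molecules in optical lattices realize quantum magnets with long-range spin exchange. Many sites are usually empty, and much effort has gone into raising the filling so that the molecules can act collectively. Here we prove that bosonic molecules tunneling in a plane need no minimum filling. At every filling strictly between zero and one, a dipolar exchange $J$ that is sufficiently weak compared with the tunneling $t$ produces ferromagnetic long-range order at positive temperature. The result covers pure spin exchange and allows dipolar repulsion of any fixed strength. The order survives up to $T=J(t/J)^\gamma$ for any $\gamma<1/3$, parametrically above the temperature at which pinned molecules can order.**

Two rotational states of a polar molecule form a spin that is coupled to its neighbors by the dipolar interaction. The review of Moses *et al.* [1] describes the observation of spin exchange between pinned KRb molecules [2] and the synthesis of a lattice gas with a filling above 25% [3], and it looks to higher fillings for many-body applications. Since then, the proposed dipolar $t$-$J$ model of mobile molecules [4] has been realized with KRb [5], and bosonic molecules have been condensed [6].

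For pinned molecules in a plane, the evidence for magnetic order at low filling comes from mean-field theory and simulations [7–9]. Monte Carlo calculations find order below the percolation threshold, but only at about 1.5 nK for KRb at 25% filling [8]. A limitation of this kind is unavoidable when $J$ is the only energy scale, since the equilibrium state is then unique above a constant times $J$ [10]. The classic proofs of order with long-range exchange use reflection positivity [11], which does not apply directly to a gas of mobile molecules at general filling. Recent proofs without it treat finite-range Heisenberg ferromagnets in three dimensions [12] and the half-filled Hubbard model [13].

The closest rigorous result for mobile particles is that of Eisenberg and Lieb: bosons with spin-independent forces have a fully polarized ground state [14]. In two dimensions this kinetic ferromagnetism is destroyed at any positive temperature [15]. We show that a weak dipolar exchange restores it. Tunneling aligns the spins within large blocks, and the $1/r^3$ tail then locks the blocks together. To our knowledge, this is the first proof of magnetic order at positive temperature in the dipolar $t$-$J$ model.

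**Ordering a mobile lattice gas.** Let $\Lambda$ be a periodic square lattice with $|\Lambda|$ sites, whose side is a power of two. Each site is empty or holds one bosonic molecule in the state $\uparrow$ or $\downarrow$. Double occupancy is excluded, as it is by the quantum Zeno effect for lossy molecules [16]. We write $n_i$ for the occupation and $X_i,Y_i,Z_i$ for the Pauli operators, which vanish on an empty site. The Hamiltonian is

$$
H=-t\sum_{\langle ij\rangle,\alpha}\big(b^\dagger_{i\alpha}b_{j\alpha}+\text{h.c.}\big)-\mu N+\sum_{i<j}\frac{Vn_in_j-J\,(X_iX_j+Y_iY_j+\Delta Z_iZ_j)}{r_{ij}^3},\tag{1}
$$

where $r_{ij}$ is the periodic distance. This is the model of Ref. [4] without the density-spin term, which vanishes at zero DC field. For $t=V=\Delta=0$ it is the spin-exchange Hamiltonian of Ref. [1] in a plane normal to the quantization axis. The sign $J>0$ is obtained with the states $|0,0\rangle$ and $|1,-1\rangle$.

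For a set of sites $D$, let $N_D,X_D,Y_D,Z_D$ be the sums over $D$. The in-plane magnetization is $\mathbf M_D=(X_D,Y_D)$, with length $|\mathbf M_D|=(X_D^2+Y_D^2)^{1/2}$. Brackets denote the Gibbs state $\rho$ at temperature $T=1/\beta$.

**Theorem.** *Fix $0<f<1$, $v\ge0$ and $0<\gamma<1/3$. There is an $\varepsilon>0$ with the following property. Suppose that*

$$0<J\le\varepsilon t,\qquad 0\le V\le vt,\qquad |\Delta|\le1,\qquad 0<T\le J(t/J)^\gamma,$$

*and choose $\mu$ so that $\langle N\rangle=f|\Lambda|$. Then, on all lattices larger than a size independent of $T$,*

$$\big\langle X_\Lambda^2+Y_\Lambda^2\big\rangle\ge\big(f|\Lambda|/2\big)^2.\tag{2}$$

The magnetization is thus at least half of its saturated value, whatever the motional phase of the gas may be.

In the proof, $c$ and $C$ are positive constants that depend only on $f$, $v$ and $\gamma$. By reducing $\varepsilon$, we can make both $J/t$ and $T/t$ as small as needed. We write $F(A)=-T\ln\operatorname{Tr}e^{-\beta A}$. By the Gibbs variational principle, every state $\sigma$ with entropy $S(\sigma)$ obeys $F(A)\le\sigma(A)-TS(\sigma)$.

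We also use the imaginary-time path integral. In the basis of site contents, the off-diagonal elements of $-H$ are nonnegative. The partition function is therefore a sum over periodic paths made of *events*, each a hop or a spin exchange on two sites. The weight of a path is the product of its event amplitudes, $t$ or $2J/r_{ij}^3$, times $e^{-\int E(s)ds}$, where $E$ is the diagonal energy. These weights define a probability $\mathbb P$. The probability of the occupation pattern $n$ at time zero is its Gibbs probability $p(n)>0$.

**Bounding the kinetic cost of misaligned spins.** We start from a quantitative form of the argument of Ref. [14]. Purify $\rho$, and write the component with pattern $n$ as $\sqrt{p(n)}\,\psi(n)$. Here $\psi(n)$ is a unit vector of the spins and the purifying system. If a hop along the bond $e$ takes $n$ to $n'$, let $U$ be the unitary map that carries the spin along, and define

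$$d(n,e)=\|\psi(n')-U\psi(n)\|,\qquad R_e=\sum_n\sqrt{p(n)p(n')}\;d(n,e)^2 .$$

The sum runs over patterns for which the hop is allowed. The tunneling energy of this bond is $-t\sum_n\sqrt{p(n)p(n')}\,(1-d^2/2)$.

Let $H_0$ be $H$ without its exchange term, and let $\Phi=\sum_n\sqrt{p(n)}\,|n,\uparrow\cdots\uparrow\rangle$. Then $\langle H_0\rangle=\langle\Phi|H_0|\Phi\rangle+\frac t2\sum_eR_e$. The exchange term has norm at most $CJ|\Lambda|$, and the entropy is at most $|\Lambda|\ln3$. For every trial vector $\chi$, the variational principle therefore gives

$$\langle\Phi|H_0|\Phi\rangle+\frac t2\sum_eR_e\le\langle\chi|H_0|\chi\rangle+C(J+T)|\Lambda|.\tag{3}$$

Taking $\chi=\Phi$ and using translation invariance, we find for every bond

$$R_e\le C(J+T)/t.\tag{4}$$

To turn Eq. (4) into spin alignment, we must interchange molecules by short sequences of hops. This requires both molecules and vacancies nearby, and it requires that the intermediate patterns not be too improbable. We establish these two facts in turn.

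**Excluding empty and jammed regions.** With $\hat V=\sum_{j\ne i}V/r_{ij}^3$, the chemical potential satisfies

$$\mu\ge-4t+ct,\qquad \hat V-\mu\ge-4t+ct.\tag{5}$$

To see this, note that on polarized states the tunneling term equals $t\sum_{\langle ij\rangle}(b_i-b_j)^\dagger(b_i-b_j)-4tN$. Tile $\Lambda$ with squares of a fixed area at least $2/f$, and keep only the bonds inside them. Within one square, a vector annihilated by every $b_i-b_j$ has equal amplitudes on patterns related by a hop. It also has zero amplitude on patterns with two adjacent molecules. Hence it contains at most one molecule, and the bond sum in a square $D$ is at least $c(N_D-1)$.

Summing over squares and using $V\ge0$ gives $\langle\Phi|H_0|\Phi\rangle\ge[ct-(4t+\mu)f]\,|\Lambda|$. Equation (3), with $\chi$ the vacuum, now gives the first inequality in Eq. (5). On polarized states, interchanging molecules and vacancies replaces $\mu$ by $\hat V-\mu$ and $f$ by $1-f$, up to a constant in $H_0$. This gives the second inequality. In particular, $|\mu|\le Ct$.

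We next show that a square $D$ of side $\ell$, at most half the side of $\Lambda$, obeys

$$\mathbb P(D\text{ is empty or full})\le Ce^{-c\ell^2}.\tag{6}$$

We may assume that $\ell$ is large. Let $H_D$ collect the terms of $H$ inside $D$. The terms that join $D$ to its complement have total norm at most $Ct\ell\ln\ell$. Choose $\lambda=Ct$ large enough that $H_D+\lambda N_D\ge0$.

Now place one $\uparrow$ molecule in the lowest standing wave of each of a grid of subsquares of $D$, of fixed side $\ell_0$. The energy per molecule is at most $-4t-\mu+Ct/\ell_0^2$, including interactions. By Eq. (5), a large $\ell_0$ makes the expectation of $H_D$ at most $-ct\ell^2$.

Take the Gibbs state of $H+\lambda N_D$, keep its reduced state outside $D$, and put this trial state inside. The entropy falls by at most $\ell^2\ln3$. Using the result as a trial state for $H$ gives

$$F(H+\lambda N_D)-F(H)\ge ct\ell^2-Ct\ell\ln\ell-T\ell^2\ln3\ge ct\ell^2/2 .$$

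Let $\nu$ count the hops across the boundary of $D$ during the time interval $[0,\tau]$, with $\tau=1/t\le\beta$. If $D$ is empty at time zero, then $N_D(s)\le\nu$ throughout this interval. Therefore

$$\mathbb P(D\text{ empty})\le\mathbb E\,e^{\lambda\tau\nu-\lambda\int_0^\tau N_D\,ds}=\frac{\operatorname{Tr}e^{-\tau\tilde H}e^{-(\beta-\tau)H}}{\operatorname{Tr}e^{-\beta H}}\le e^{-\tau[F(\tilde H)-F(H)]}.$$

Here $\tilde H$ is $H+\lambda N_D$ with the boundary hops multiplied by $e^{\lambda\tau}$, and the last step is Hölder's inequality for traces. Changing these hops shifts the free energy by at most $Ct\ell$, which proves the bound for an empty square.

For a full square, replace $N_D$ by $\ell^2-N_D$, measure energies from the full polarized square, and use dilute vacancies as the trial state. The second inequality in Eq. (5) supplies the same gain. The additional errors are $CJ\ell^2$ from the exchange and $Ct\ell\ln\ell$ from restricting $\hat V$ to $D$. This completes the proof of Eq. (6).

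**Rearranging molecules locally.** Fix $\eta>0$ and a constant $C_0$. Let $L$ be a large power of two, and let $\ell$ be the power of two with $(\ln L)^{2/3}\le\ell<2(\ln L)^{2/3}$. This choice makes $e^{C\ell\ln\ell}=L^{o(1)}$, while $e^{-c\ell^2}$ is smaller than any power of $1/L$.

Let $g$ be a fixed sequence of $k\le C_0\ell$ bonds. It is *allowed* from $n$ if hops can be made along these bonds in order, and we call the resulting pattern $gn$. We claim that

$$\mathcal A=\{n:\ g\text{ is allowed and }p(gn)<L^{-\eta}p(n)\}\quad\text{obeys}\quad\mathbb P(\mathcal A)\le L^{-4}.\tag{7}$$

Since $g$ is one-to-one, $\mathbb P(g\mathcal A)\le L^{-\eta}\,\mathbb P(\mathcal A)$. We obtain an opposite inequality by modifying paths near time zero.

Let $G$ be the set of at most $2k$ sites touched by $g$. Set $\tau=\delta/t$, where $\delta\le1/2$ will be a small constant. The *forward cluster* consists of the events in $(0,\tau)$ that touch $G$ or share a site with an earlier event of the cluster. Define the backward cluster in $(-\tau,0)$ by reversing time, and let $m$ be the total number of events in the two clusters.

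Large clusters are rare. The $j$th event of the forward cluster touches one of at most $2(k+j-1)$ sites fixed by its predecessors. The amplitudes of all events touching one site sum to at most $Ct$. Consider any given list of $m_0$ events. The expected number of times that it occurs in order in $(0,\tau)$ is the product of its amplitudes times an integrated correlation function of operators of norm one. By Hölder's inequality, this integral is at most $\tau^{m_0}/m_0!$. Summing over lists, and treating the backward cluster in the same way, gives

$$\mathbb P(m>2m_0)\le2(C\delta)^{m_0}\binom{k+m_0-1}{m_0}\le2^{k+1}(2C\delta)^{m_0}.\tag{8}$$

Now take a path whose pattern at time zero lies in $\mathcal A$. Move each event of the forward cluster from time $s$ to $(s+\tau)/2$, and each event of the backward cluster from $s$ to $(s-\tau)/2$. The order of events on every site is preserved, so the new path is valid. No event touches $G$ during $(-\tau/2,\tau/2)$. Insert the hops of $g$ at increasing times in $(-\tau/2,0)$, and undo them in $(0,\tau/2)$. The pattern at time zero is now in $g\mathcal A$.

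This operation is one-to-one. The inserted hops are the only events touching $G$ in the central interval. Once they are removed, the clusters can be read off from the order of events on each site.

The change of event times has Jacobian $2^{-m}$, and the inserted hops contribute $[(\delta/2)^k/k!]^2$. The path is changed on at most $2(m+k)$ sites for a time at most $2\tau$, so its diagonal weight changes by a factor of at least $e^{-C\delta(m+k)}$. For small $\delta$, it follows that

$$\mathbb P(\mathcal A,\ m\le2m_0)\le9^{m_0}(Ck/\delta)^{2k}\,\mathbb P(g\mathcal A).$$

Choose $m_0=\lfloor\eta\ln L/5\rfloor$. The right side is then at most $L^{-\eta/2+o(1)}\,\mathbb P(\mathcal A)\le\mathbb P(\mathcal A)/2$. Thus $\mathbb P(\mathcal A)$ is at most twice the bound in Eq. (8). Taking $\delta$ small in terms of $\eta$, and then $L$ large, proves Eq. (7).

**Aligning the spins in a block.** We now use a path comparison of the kind developed for exclusion processes [17, 18]. Tile the lattice with cells of side $\ell$, and let $B$ be a block of side $L$ made of such cells. Call a pattern $n$ *good* if both of the following hold:

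1. Every cell within distance $C_0\ell$ of $B$ contains a molecule and a vacancy.
2. We have $p(gn)\ge L^{-\eta}p(n)$ for every allowed sequence $g$ of at most $C_0\ell$ hops inside a square of side $C_0\ell$ that meets $B$.

There are $L^{2+o(1)}$ such sequences. By Eqs. (6) and (7), a pattern is good with probability at least $1-1/L$.

Consider two molecules of a good pattern that are joined by a lattice path in $B$ of length at most $3\ell$, with only vacancies between them. They can be interchanged as follows. Move one along the path until the two are adjacent, and choose a plaquette containing their bond. Empty its other two sites by drawing in two nearby vacancies, along routes that avoid the pair and any plaquette site already emptied. Interchange the pair by four hops around the plaquette, and then reverse all the preparatory hops.

Every other molecule returns to its place. For a suitable absolute constant $C_0$, this *elementary swap* is a sequence of the kind in condition 2.

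Let $P_{ij}$ interchange the spins on two occupied sites $i,j\in B$. Join their cells by a fixed staircase of at most $2L/\ell$ cells. Pick a molecule in each cell, starting with $i$ and ending with $j$, and join successive choices by shortest lattice paths. Consecutive molecules on these paths admit elementary swaps, so $P_{ij}$ is a product of $O(L)$ such swaps. The triangle and Cauchy–Schwarz inequalities give

$$\|(1-P_{ij})\psi(n)\|^2\le CL\ell\sum d(n',e)^2,$$

where the sum has one term for each of the $O(L\ell)$ hops used.

If such a hop takes $n'$ to $n''$, condition 2 gives $p(n)\le L^\eta\sqrt{p(n')p(n'')}$. Multiply by $p(n)$ and sum over good patterns. A given pair $(n',e)$ then occurs only $L^{o(1)}$ times, because $n$ is recovered by undoing one of $L^{o(1)}$ sequences near $e$. All the bonds $e$ belong to a fixed set of $O(L\ell)$ bonds along the staircase. Using Eq. (4), and adding the contribution of the other patterns, we obtain for large $L$

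$$\sum_{n:\,n_i=n_j=1}p(n)\,\|(1-P_{ij})\psi(n)\|^2\le q,\qquad q=L^{2+2\eta}\,\frac{J+T}{t}+\frac4L.\tag{9}$$

For occupied sites, the expectation of $X_iX_j+Y_iY_j+Z_iZ_j$ in $\psi(n)$ is $1-\|(1-P_{ij})\psi(n)\|^2$. The spins in $B$ are therefore nearly parallel when $q$ is small.

It remains to show that they have an in-plane component. We use an inequality familiar for the XXZ magnet [19]. Choose the spin basis in which $Y$ is diagonal and $X$ has nonnegative elements. The tunneling term is unchanged, and the nonzero elements of $X_iX_j+\Delta Z_iZ_j$ are $1\pm\Delta\ge0$. Hence $e^{-\beta H}$ has nonnegative elements, as does $X_iX_j-Z_iZ_j$. For any nonnegative function $w$ of the occupations, this and the rotation symmetry about $z$ give

$$\langle wX_iX_j\rangle=\langle wY_iY_j\rangle\ge\langle wZ_iZ_j\rangle .$$

The two in-plane components thus carry at least two thirds of the total correlation.

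Take $w=1/(N_B+fL^2/10)$, with $fL^2\ge10$. The operator $|\mathbf M_B|$ commutes with $N_B$ and is at most $N_B+1$, so $|\mathbf M_B|\ge w|\mathbf M_B|^2$. Also $wN_B^2\ge N_B-fL^2/10$. Equation (9) then gives

$$\langle|\mathbf M_B|\rangle\ge\tfrac23\big(\langle wN_B^2\rangle-10qL^2/f\big).$$

Define $a_L=|\Lambda|^{-1}\sum_B\langle|\mathbf M_B|\rangle$, where the sum runs over the dyadic blocks of side $L$. We have shown that

$$a_L\ge\tfrac35f-Cq.\tag{10}$$

**Carrying the order to the whole lattice.** The dipolar tail prevents this order from being lost as the blocks grow. For every power of two $L\ge2$ with $2L$ at most the side of $\Lambda$, we will prove

$$a_L-a_{2L}\le C\left[\Big(\frac{t}{JL^3}\Big)^{1/4}+\Big(\frac{T\ln L}{JL}\Big)^{1/2}+L^{-1/2}\right].\tag{11}$$

Summing losses over dyadic scales goes back to Dyson [20], and local spin measurements are also used in the multiscale argument of Ref. [13]. Here we combine a mean-field comparison [21] with a diamagnetic inequality [22].

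Group the blocks $B$ in fours, into dyadic squares $Q$ of side $2L$. Set $\kappa=J/(50L^3)$ and write

$$H=H'-\kappa\sum_Q|\mathbf M_Q|^2 .$$

Since $J/r_{ij}^3\ge2\kappa$ within $Q$, the off-diagonal elements of $-H'$ in the $Z$ basis are still nonnegative. In-plane fields $\mathbf h_B$ add matrix elements of modulus $|\mathbf h_B|$. Replacing each term of the path expansion by its modulus gives

$$F\Big(H'-\sum_B|\mathbf h_B|X_B\Big)\le F\Big(H'-\sum_B\mathbf h_B\cdot\mathbf M_B\Big).\tag{12}$$

For an arbitrary state $\sigma$, put $\mathbf u_D=\sigma(\mathbf M_D)$ and $A_Q=\sum_{B\subset Q}|\mathbf u_B|$. Choose $\mathbf h_B$ parallel to $\mathbf u_B$, with length $2\kappa A_Q$. We apply, in order, the operator inequality $-|\mathbf M_Q|^2\le-2A_QX_Q+A_Q^2$, Eq. (12), and the variational principle. The result is

$$F(H)\le\sigma(H')-TS(\sigma)-\kappa\sum_QA_Q^2 .$$

Equivalently,

$$\kappa\sum_Q\big[A_Q^2-\sigma(|\mathbf M_Q|^2)\big]\le\sigma(H)-TS(\sigma)-F(H).\tag{13}$$

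Misaligned blocks therefore cost free energy. In the Gibbs state itself every $\mathbf u_B$ vanishes, so we first measure the block magnetizations weakly and apply Eq. (13) to the resulting states.

Measure all the $X_B$ with resolution $\xi\ge L$, using the Kraus operators

$$K_x=\prod_B(2\pi\xi^2)^{-1/4}e^{-(x_B-X_B)^2/4\xi^2}.$$

Then measure all the $Y_B$ in the same way. Let $\sigma$ be the conditional state, and let $\mathbb E$ now denote the average over outcomes. When its outcomes are ignored, the first measurement acts as $\prod_Be^{i\theta_BX_B}$, with independent Gaussian angles of mean zero and variance $1/4\xi^2$. The second acts likewise with $Y_B$. We need four consequences.

(i) Each term of $H$ involves at most two sites. Its average change under these rotations is of second order in the angles. The mean energy thus rises by at most $CtL^2/\xi^2$ per block.

(ii) The mean entropy falls by at most $2\ln(2L^2+1)$ per block. Indeed, $K_x\rho K_x$ has the same spectrum as $\rho^{1/2}K_x^2\rho^{1/2}$. The latter is a positive combination of the operators $\rho^{1/2}\Pi_a\rho^{1/2}=p_a\rho_a$, where the $\Pi_a$ are the joint spectral projections of the $X_B$ and the $\rho_a$ are normalized. By concavity, the mean entropy after the measurement is at least $\sum_ap_aS(\rho_a)$. This in turn is at least $S(\rho)+\sum_ap_a\ln p_a$, and each $X_B$ has at most $2L^2+1$ eigenvalues. The same argument applies to the second measurement.

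(iii) For $D=B$ or $Q$, the variance $\mathrm{Var}_D=\sigma(|\mathbf M_D|^2)-|\mathbf u_D|^2$ obeys $\mathbb E\,\mathrm{Var}_D\le C\xi^2$. Just after its measurement, each component has mean squared distance $\xi^2$ from the outcome. The later rotation changes $X_B$ by an operator whose mean squared norm is at most $CL^4/\xi^2\le C\xi^2$.

(iv) For $D=B$ or $Q$, the quantities $\mathbb E\,\sigma(|\mathbf M_D|)$ and $\langle|\mathbf M_D|\rangle$ differ by at most $CL^2\xi^{-1/2}$. The rotations change $|\mathbf M_D|^2$ in norm by at most $CL^4$ times the sum of the absolute angles in $D$. The claim follows from $\|\sqrt{O}-\sqrt{O'}\|\le\|O-O'\|^{1/2}$ for positive operators.

Since $A_Q\ge|\mathbf u_Q|$, we have $(A_Q-|\mathbf u_Q|)^2\le A_Q^2-|\mathbf u_Q|^2$. Averaging Eq. (13) over outcomes and squares, and using (i)–(iii), gives

$$\frac{4L^2}{|\Lambda|}\sum_Q\mathbb E\,(A_Q-|\mathbf u_Q|)^2\le C\left[\frac{L^3}{J}\Big(\frac{tL^2}{\xi^2}+T\ln L\Big)+\xi^2\right].\tag{14}$$

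In every state,

$$|\mathbf u_D|\le\sigma(|\mathbf M_D|)\le|\mathbf u_D|+\mathrm{Var}_D^{1/2}.$$

The first inequality follows from $|\mathbf M_D|^2\ge(\mathbf e\cdot\mathbf M_D)^2$ for unit vectors $\mathbf e$ and the operator monotonicity of the square root. The second is Jensen's inequality. Combining these bounds with (iii), (iv) and Eq. (14), we find

$$a_L-a_{2L}\le\frac{C}{L^2}\left[\frac{tL^5}{J\xi^2}+\frac{TL^3\ln L}{J}+\xi^2\right]^{1/2}+C\xi^{-1/2}.$$

The choice $\xi^4=tL^5/J$ satisfies $\xi\ge L$ and proves Eq. (11).

**Choosing the block size.** The theorem follows because there is a range of $L$ in which both mechanisms work. Since $\gamma<1/3$, we can fix $\eta>0$ with

$$(1/3+\eta)(2+2\eta)<1-\gamma .$$

Let $L$ be the smallest power of two above $(t/J)^{1/3+\eta}$. We have $(J+T)/t\le2(t/J)^{\gamma-1}$, so $q$ in Eq. (9) tends to zero as $J/t\to0$.

Summing Eq. (11) over the scales $L,2L,4L,\dots$ gives a total loss of at most

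$$C\left[(J/t)^{3\eta/4}+\Big(\frac{(t/J)^\gamma\ln L}{L}\Big)^{1/2}+L^{-1/2}\right].$$

This also tends to zero, uniformly in the lattice size and in the allowed temperatures. For small $\varepsilon$, Eq. (10) therefore gives $\langle|\mathbf M_\Lambda|\rangle\ge f|\Lambda|/2$. Since $\langle|\mathbf M_\Lambda|^2\rangle\ge\langle|\mathbf M_\Lambda|\rangle^2$, Eq. (2) follows. ∎

**Outlook.** For bosonic molecules, tunneling removes any filling threshold for magnetic order and lifts the ordering temperature above the exchange scale. The proof uses only translation invariance and the bounds $c/r^3\le J_{ij}/J\le C/r^3$ and $0\le V_{ij}\le Ct/r^3$. It therefore also allows a fixed tilt of the quantization axis by less than $\arcsin(1/\sqrt3)$, about $35^\circ$, from the normal.

The result has definite limits. It concerns equilibrium in a single plane, and the constant $\varepsilon$ that the proof provides is far too small to guide an experiment quantitatively. The exponent $1/3$ comes from bounding the entropy by $\ln3$ per site, and we do not expect it to be optimal. Fermionic molecules such as $^{40}$K$^{87}$Rb are not covered, because their path weights are not positive. The theorem also does not settle the case of pinned molecules at low filling. For that problem, Eq. (11) still holds for every occupation pattern, with $t$ replaced by $J$, so it would suffice to establish enough order on a single finite scale.
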